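\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,booktabs,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Noisy Monitored Quantum Circuits with Arbitrary Temporal Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady-state entanglement of noisy monitored circuits has been argued to scale as $q^{-1/3}$ with the noise probability $q$, whether or not the noise is correlated in time. We determine the dependence on temporal correlations in a brick-wall Haar circuit with paired projective measurements and depolarizing noise, at large local dimension and any fixed measurement probability between 0 and 1. The noise is independent between sites and may be any stationary process in time. We prove that one scale $\xi$ controls the steady state. It is fixed by $\xi^{2}\,\E\min\{n(\xi^{2}),\xi\}\simeq1$, where $n(t)$ counts the noise events on one site in time $t$. The mutual information and the logarithmic negativity are of order $\xi$, the noise-induced entropy density is of order $\xi^{-2}$, and encoded information survives for a time of order $\xi^{2}$. Noise with memory time $\tau$ has a new regime, $q^{-1/4}\ll\tau\ll q^{-2/3}$, with entanglement $(\tau/q)^{1/5}$ and protection time $(\tau/q)^{2/5}$. Power-law correlated noise realizes every entanglement exponent between $1/4$ and $1/3$. The $q^{-1/3}$ law holds for frozen noise and is the largest possible growth.
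\end{abstract}
\maketitle

\section{Introduction}

Monitored quantum circuits, in which random unitary gates compete with projective measurements, are minimal models of entanglement dynamics~\cite{LCF,SRN}. Their entropies are free energies of domain walls in a classical model of permutation spins~\cite{BCA,JYVL}. In the volume-law phase of a one-dimensional circuit, the wall behaves as a directed polymer in a random environment and has Kardar-Parisi-Zhang (KPZ) fluctuations~\cite{LVF}.

Quantum noise enters this description as a symmetry-breaking field~\cite{LSH,Dias}. Noise at the ends of a chain of length $L$ leaves a negativity of order $L^{1/3}$~\cite{WBA}, while bulk noise of probability $q$ produces an area law. Using scaling arguments and Clifford simulations, Liu \emph{et al.}~\cite{Liu23,Liu24} proposed that the area-law entanglement scales as $q^{-1/3}$ both for temporally uncorrelated noise and for frozen noise, which always acts on the same sites. For these two cases they obtained information protection times $q^{-1/2}$ and $q^{-2/3}$. These laws are the central results of the review by Liu, Jian, and Zhang~\cite{Review}, which lists noise of tunable correlation strength as an open direction. Reference~\cite{Liu24} also studied an interpolation of the protection time in circuits without measurements. We know of no corresponding law in the presence of measurements.

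In this work, we solve the problem for arbitrary stationary temporal correlations, in a circuit whose measurements act on pairs of qudits. As in the analytical theory of Ref.~\cite{Review}, the local dimension $d$ is taken to infinity. We prove matching upper and lower bounds for the entanglement, the entropy density, and the protection time, with constants that do not depend on the noise process. No replica continuation or KPZ hypothesis is used. The entanglement turns out to be sensitive to temporal correlations, and the protection time is always of the order of its square.

The heuristic picture is as follows. A wall of length $k^{3}$ gains an energy of order $k$ by wandering to depth $k^{2}$. At each site it either pays for the $n(k^{2})$ noise events that it encloses, or returns to the final time at a cost of order $k$. The gain and the cost balance when $k^{3}\,\E\min\{n(k^{2}),k\}\simeq k$. Without memory this is the usual balance for wetting in a random-bond medium~\cite{LF}, which gives $k\sim q^{-1/4}$. Our contribution is the general dependence on memory and its proof.

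We build on several known ideas. The relation between minimal cuts and corner growth is due to Nahum \emph{et al.}~\cite{NRVH}. Our circuit is designed so that this growth runs in the space direction, following the spacetime duality of Refs.~\cite{IK,IRK}. The large-$d$ argument adapts methods for random tensor networks~\cite{Hayden,DQW}, and the relation between negativity and mutual information was found in Refs.~\cite{DQW,WBA}. We also use the cut-and-paste inequality for minimal surfaces~\cite{HT} and the method of controlling geodesics by one-point tail bounds~\cite{BSS,BGHH}.

We begin with the setup and the main theorem in Sec.~\ref{sec:setup}, and derive the statistical model in Sec.~\ref{sec:map}. We then treat the entanglement structure in Sec.~\ref{sec:ent} and information protection in Sec.~\ref{sec:info}. Finally, we evaluate the scaling laws for specific noises in Sec.~\ref{sec:ex}.

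\section{Setup and main result}
\label{sec:setup}

\subsection{Circuit setup}

We consider an open chain of $L$ qudits of dimension $d$, with $L$ a multiple of four. It starts in a pure product state and evolves through $T$ layers. We number the layers backward in time, so that $y=0$ is the last one. Layer $y$ contains a brick $(x,y)$ on sites $x$ and $x+1$ for every $1\le x<L$ with $x+y$ odd.

A brick consists of two independent Haar-random two-qudit gates. With probability $p_m\in(0,1)$, independently for each brick, both qudits are measured in the computational basis between the two gates. Outcomes follow the Born rule.

A noise event replaces a qudit by the maximally mixed state. The two end qudits undergo such an event in every odd layer, where they are otherwise idle. To define the bulk noise, call the time slice between layers $y$ and $y-1$ \emph{row} $y$. Site $j$ undergoes a noise event in row $y\ge1$ if $\eta_j(y)=1$. The sequences $\eta_j$ are independent of the bricks and are independent copies of an \emph{arbitrary} stationary $\{0,1\}$-valued process with $\Prob(\eta_j(y)=1)=q$.

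\subsection{Observables and encoding scheme}

Each observable is evaluated for fixed gates, outcomes, and locations of measurements and noise, and is then averaged. Entropies and negativity use logarithms to base $d$. For the two halves $A$ and $B$ of the chain we study
\begin{equation}
I_{A:B}=S_A+S_B-S_{AB},\qquad E_N=\log_d\|\rho^{T_B}\|_1 .
\end{equation}

To encode information, we discard qudit $j$ in row $t$, after the bulk noise of that row. We replace it by half of a Bell pair shared with a reference $R$. Let $I_{AB:R}(j,t)\in[0,2]$ be the averaged mutual information between the chain and $R$ after the remaining $t$ layers. The protection time is the mean lifetime
\begin{equation}
t_*=\frac1{2L}\sum_{j=1}^{L}\sum_{t\ge1}I_{AB:R}(j,t).
\end{equation}
We will see that each observable has a limit as $d\to\infty$ that is independent of $T$ once $T\ge t+L+3$, with $t=0$ if there is no reference. These limits are the steady-state values.

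\subsection{Noise scale and scaling laws}

Let $n(h)$ be the number of bulk noise events on one site in $h$ consecutive rows. For positive integers $k$, define
\begin{equation}
\Phi(k)=k^{2}\,\E\min\{n(k^{2}),k\},\qquad
\xi=\min\{k\ \text{even}:\Phi(k)\ge1\},\qquad
\lambda=\min\{\xi,L^{1/3}\},
\label{eq:xi}
\end{equation}
with $\xi=\infty$ if $q=0$. Throughout, $c$ and $C$ are positive constants that depend only on $p_m$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

\begin{theorem}
Fix $0<p_m<1$ and set $s_0=(1-\sqrt{p_m})/(1+\sqrt{p_m})$. There are $q_0>0$ and $L_0$, depending only on $p_m$, such that for every stationary noise process with $q\le q_0$ and every $L\ge L_0$, the steady state satisfies
\begin{align}
I_{A:B}=2E_N&\asymp\lambda,\label{eq:T1}\\
S_{AB}-s_0L&\asymp L/\lambda^{2},\label{eq:T2}\\
t_*&\asymp\lambda^{2}.\label{eq:T3}
\end{align}
Moreover, $I_{AB:R}(j,t)\le C\exp[-(t/\lambda^{2})^{c}]$ for all $j$ and $t$.
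\end{theorem}

Two properties of $\xi$ will be used repeatedly. Since $n/k\le\min\{n,k\}\le n$ for $0\le n\le k^2$, we have $qk^{3}\le\Phi(k)\le qk^{4}$. Splitting a time window into four parts gives $\Phi(2k)\le32\Phi(k)$. As $\Phi$ is increasing, for small $q>0$ we obtain
\begin{equation}
q^{-1/4}\le\xi\le q^{-1/3}+2,\qquad 1\le\Phi(\xi)\le32 .
\label{eq:xibounds}
\end{equation}
In particular, the choice of $q_0$ and $L_0$ lets us assume that $\xi$ and $\lambda$ exceed any given constant.

\section{Mapping to a statistical model}
\label{sec:map}

In this section, we reduce the observables to ground-state energies of a binary spin model. We then describe how measurements and noise act on its domain walls.

\subsection{Entropy and negativity from ground-state energies}

Give brick $(x,y)$ an output spin $\sigma(x,y)$ and an input spin $\sigma(x,y+1)$, both in $\{0,1\}$. We call $x$ the column and $y$ the depth. The world line of site $j$ in row $y$ is a \emph{segment} joining $(j-1,y)$ to $(j,y)$.

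A \emph{configuration} is an assignment of spins at depths $y\ge0$, with finitely many ones, in which the two spins of every unmeasured brick agree. Its energy is
\begin{equation}
\En(\sigma)=\sum_{j}\sum_{y\ge1}\Big[\,|\sigma(j-1,y)-\sigma(j,y)|+2\eta_j(y)\,\sigma(j-1,y)\,\sigma(j,y)\Big].
\label{eq:energy}
\end{equation}
A noisy segment thus costs the sum of its two spins. We write $\En_0$ for the energy with $\eta=0$.

For even $a\le b$, let $F_{[a,b]}$ be the minimal energy on the columns $[a,b]$, with row $0$ equal to one and with columns $a$ and $b$ zero at all depths $y\ge1$. Set $F=F_{AB}=F_{[0,L]}$, $F_A=F_{[0,L/2]}$, and $F_B=F_{[L/2,L]}$.

If there is a reference, let $\sigma_-$ and $\sigma_+$ be the spins at the earlier and later ends of the encoding segment. For $b=0,1$, define $F^{(b)}$ like $F$, but with the cost of this segment replaced by
\begin{equation}
\sigma_-+|\sigma_+-b| .
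\label{eq:refcost}
\end{equation}

\begin{proposition}\label{prop:map}
Fix the locations of measurements and noise, average over gates and outcomes, and let $T\ge t+L+3$. Up to errors $O(LT/\ln d)$, we have $S_\beta=F_\beta$ for $\beta=A,B,AB$, and $E_N=(F_A+F_B-F_{AB})/2$. With a reference, $S_R=1$, $S_{AB}=F^{(0)}$, and $S_{AB\cup R}=F^{(1)}$, up to the same errors.
\end{proposition}

\begin{proof}
\emph{Born weights.} By Haar invariance, the unnormalized final state has the same law for every measurement record. Fix one record, and let $\varrho$ be that state multiplied by the number of records. Put $\mathcal N=\tr\varrho$. Then $\E\mathcal N=1$, and the Born average of $f$ is $\E[\mathcal Nf(\varrho/\mathcal N)]$. Jensen's inequality gives $\E[\mathcal N\ln(Z/\mathcal N)]\le\ln\E Z$ and $\E[\mathcal N\ln\mathcal N]\ge0$. Hence
\begin{equation}
\E[\mathcal N\ln(Z/\mathcal N^{r})]\le\ln\E Z\qquad(Z\ge0,\ r\ge1).
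\label{eq:jensen}
\end{equation}

\emph{Moments.} Average $r\le4$ replicas, and let $|g|$ be the transposition length of $g\in S_r$. Each brick becomes a sum over an input and an output permutation $g,g'$. For an unmeasured brick the coefficient is a Weingarten function, of modulus at most $Cd^{-2r-2|g^{-1}g'|}$~\cite{CS}. A measured brick acts as $d\,|\phi\rangle\langle\phi'|$ with independent Haar-random vectors. Its coefficient is $d^{2r}[d^{2}(d^{2}+1)\cdots(d^{2}+r-1)]^{-2}\le d^{-2r}$.

A segment between permutations $g$ and $g'$ contributes $d^{r-|g^{-1}g'|}$, or $d^{r-|g|-|g'|}$ if it is noisy. The factors $d^{r}$ of the two legs leaving a brick cancel its factor $d^{-2r}$. For any boundary permutations $\Pi$, therefore,
\begin{equation}
|\E\tr(\Pi\varrho^{\otimes r})|\le C^{LT}d^{-\min\mathcal H}.
\label{eq:moment}
\end{equation}
Here $\mathcal H$ is a sum of distances $|g^{-1}g'|$, with weight two across each unmeasured brick and weight one along each noiseless segment or output leg. Each end of a noisy segment is coupled to the identity. The columns $0$ and $L$ carry the identity, and the initial state is a free boundary. On the encoding segment, the earlier end is coupled to the identity and the later end to the permutation of $R$.

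For $r=2$, flipping one spin to make the spins of an unmeasured brick agree gains two and loses at most two. In the same way we may first set row $0$ to its boundary values. Thus $\min\mathcal H$ is the minimum of Eq.~\eqref{eq:energy} over configurations.

This minimum is at most $L+2$, as one sees by setting all spins outside the last layer to zero. Every nonzero row between $t$ and $T$ costs at least two. Some row among $t+1,\dots,t+L/2+2$ therefore vanishes, and everything deeper may be erased. This proves independence of $T$.

For $\beta=A$, erasing the columns $x\ge L/2$ cannot raise the energy, because every row $y\ge1$ ends in a zero. The minimum is therefore $F_A$, and similarly for $B$. For $\beta=R$, row $t$ costs at least one, and the zero configuration attains this value. In every case $\min\mathcal H$ equals the claimed entropy, which we denote by $F_\beta$.

\emph{Entropies.} Purify the noise channels. A configuration is then a bipartition of a pure tensor network, and its energy is the number of legs that are cut. Hence $\operatorname{rank}\rho_\beta\le d^{F_\beta}$, and $S^{(2)}_\beta\le S_\beta\le F_\beta$, where $S^{(2)}$ is the second R\'enyi entropy. Equations~\eqref{eq:jensen} and \eqref{eq:moment} with $Z=d^{F_\beta}\tr\varrho_\beta^{2}$ bound the average of $F_\beta-S^{(2)}_\beta$ by $CLT/\ln d$.

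\emph{Negativity.} The operator $X=\rho^{T_B}$ has rank at most $d^{F_A+F_B}$, and $\tr X^{2}=\tr\rho^{2}$. Cauchy-Schwarz gives $E_N\le(F_A+F_B-S^{(2)}_{AB})/2$, which is the required upper bound. H\"older's inequality gives
\begin{equation}
\|X\|_1\ge(\tr X^{2})^{3/2}(\tr X^{4})^{-1/2}\ge d^{-3F_{AB}/2}(\tr X^{4})^{-1/2}.
\label{eq:holder}
\end{equation}
For $\tr X^{4}$ the boundary permutations are a four-cycle $g_0$ on $A$ and $g_0^{-1}$ on $B$. Let $\chi_1,\dots,\chi_4$ be the indicators of $g=g_0$, $g=g_0^{-1}$, $|g|\ge1$, and $|g|\ge2$. Since $|g_0|=3$ and $|g_0^{2}|=2$, the triangle inequality gives
\[
|g^{-1}g'|\ge\sum_{i=1}^{4}|\chi_i(g)-\chi_i(g')| .
\]
Each $\chi_i$ vanishes at the identity and defines a binary problem, for the regions $A$, $B$, $AB$, and $AB$ respectively. Thus $\min\mathcal H\ge F_A+F_B+2F_{AB}$. Equations~\eqref{eq:jensen}--\eqref{eq:holder} now give the lower bound.
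\end{proof}

This proves $I_{A:B}=2E_N$ in the steady state. The rest of the paper concerns the classical model.

\subsection{Domain walls}

We extend the random bricks to all $(x,y)\in\mathbb Z^{2}$ with $x+y$ odd, and the noise to all sites. A \emph{path} is an integer-valued function $\gamma$ on an interval of columns such that no $(x,\gamma(x))$ is an unmeasured brick. Its length is $|\gamma|=\sum_x|\gamma(x+1)-\gamma(x)|$. We identify a path $\gamma\ge0$ with the configuration $\mathbf 1\{y\le\gamma(x)\}$, for which $\En_0=|\gamma|$.

A \emph{grid point} has two even coordinates. For grid points $u,v$, let $D(u,v)$ be the minimal length of a path joining them, or their vertical distance if they share a column. Let $D^{+}\ge D$ be the minimum over paths $\gamma\ge0$. Minimizing paths are called geodesics. We abbreviate $D((0,0),(\ell,y))$ by $D(\ell,y)$, and likewise for $D^+$.

With noise, a ground state need not be a path, since it can have overhangs and holes. Call a configuration $\omega$ \emph{rooted} if every one is joined to row $0$ by a nearest-neighbor chain of ones. Ground states of $F_{[a,b]}$ are rooted, because erasing any other cluster lowers the energy. Let $H_\omega(x)$ be the greatest depth of a one in column $x$, or zero if there is none.

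\begin{lemma}\label{lem:fill}
If $\omega$ is rooted and equals one on row $0$, then $H_\omega$ is a path and $\En_0(\omega)\ge|H_\omega|$. In particular, $F_{[0,\ell]}\ge D^{+}(\ell,0)$, with or without noise.
\end{lemma}

\begin{proof}
The spins at depths $H_\omega(x)$ and $H_\omega(x)+1$ differ, so $H_\omega$ is a path. Fix $y\ge1$ and a maximal interval $J$ on which $H_\omega\ge y$. Follow a chain of ones from $(x,H_\omega(x))$, $x\in J$, until it first meets row $y$. The chain stays in the columns of $J$, so row $y$ has a one in $J$.

The length $|H_\omega|$ counts the ends of all such intervals, over all $y$, except ends at the edges of the domain. Charge the left end of $J$ to the segment just before its first one in row $y$. Charge the right end to the segment just after its last one. These segments are distinct, and each costs one.
\end{proof}

We call the energy of the uncharged segments the \emph{surplus} of $\omega$.

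Write $\wedge$ and $\vee$ for the pointwise minimum and maximum. Each term of Eq.~\eqref{eq:energy} is submodular, so
\begin{equation}
\En(\sigma\wedge\omega)+\En(\sigma\vee\omega)\le\En(\sigma)+\En(\omega).
\label{eq:sub}
\end{equation}
For configurations $\sigma_i$ with common boundary conditions and minimal energy $\En_{\min}$, induction gives
\begin{equation}
\En\Big(\bigwedge_i\sigma_i\Big)-\En_{\min}\le\sum_i\big[\En(\sigma_i)-\En_{\min}\big].
\label{eq:many}
\end{equation}
Equation~\eqref{eq:sub} also shows that $F_{[0,L]}$ has a largest ground state $\sigma_*$. We extend it by zero outside $[0,L]$ and write $H=H_{\sigma_*}$. Since $F\le L$, we have $H\le L/2$.

\begin{lemma}\label{lem:exch}
Let $\varphi$ be a rooted configuration on $[a,b]$ that equals one on row $0$. Suppose that its end columns are $\mathbf 1\{y\le h_a\}$ and $\mathbf 1\{y\le h_b\}$, with $h_a\ge H(a)$ and $h_b\ge H(b)$. Let $\sigma'$ equal $\sigma_*\wedge\varphi$ on $[a,b]$ and $\sigma_*$ elsewhere. Let $\En'$ be the energy on $[a,b]$ with any subset of the noise events retained. Then $\sigma_*\vee\varphi$ is rooted within $[a,b]$, and
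\begin{equation}
0\le\En(\sigma')-F\le\En'(\varphi)-\En'(\sigma_*\vee\varphi).
\label{eq:exch}
\end{equation}
\end{lemma}

\begin{proof}
A chain of ones that reaches an end column can follow that column to row $0$, which proves rootedness. The configuration $\sigma'$ obeys the boundary conditions of $F$, which gives the first inequality. The omitted noise terms cannot increase when $\sigma_*$ is replaced by $\sigma'\le\sigma_*$. Equation~\eqref{eq:sub} for $\En'$ then gives the second inequality.
\end{proof}

Taking $\En'=\En_0$ and using Lemma~\ref{lem:fill}, we obtain a comparison principle. If a path $\gamma\ge0$ on $[a,b]$ satisfies $\gamma\ge H$ at both ends, then
\begin{equation}
|H\vee\gamma|\le|\gamma| .
\label{eq:compare}
\end{equation}

\subsection{Effects of projective measurements}

The measured bricks form the random environment of the paths. For a random variable $Z$, we write $Z\preceq a$ if $\Prob(Z>za)\le C\exp(-z^{c})$ for all $z\ge1$. Every fixed moment of the positive part $(Z/a)_+$ is then bounded.

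\begin{lemma}\label{lem:kpz}
There are $\epsilon,\kappa,\kappa'>0$ such that the following hold for even $\ell>0$ and even $y$.

(a) If $|y|\le\epsilon\ell$, then with probability at least $1-Ce^{-cz}$,
\[
\kappa y^{2}/\ell-z\ell^{1/3}\le D(\ell,y)-s_0\ell\le\kappa'y^{2}/\ell+z\ell^{1/3}.
\]
Also, $\E D(\ell,0)\ge s_0\ell+c\ell^{1/3}$ for large $\ell$.

(b) Let $u,v$ be grid points $\ell$ columns apart. Take an even level whose vertical distances from $u$ and $v$ lie in $[a,\epsilon\ell]$, with $a\ge2$. Except with probability $C\exp(-ca^{2}/\ell^{4/3})$, every path from $u$ to $v$ that touches or crosses this level is longer than $s_0\ell+\kappa a^{2}/\ell$.

(c) If $0\le y\le\ell^{2/3}$, then $|D^{+}(\ell,y)-s_0\ell|\preceq\ell^{1/3}$.

(d) The greatest depth $\Gamma$ reached by any $D^{+}$ geodesic from $(0,0)$ to $(\ell,0)$ satisfies $\Gamma\preceq\ell^{2/3}$.
\end{lemma}

\begin{proof}
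(a) We have $D(\ell,y)=f_\ell(y)$, where $f_0(y)=|y|$ and
\[
f_x(y)=\min_{y'}\big[f_{x-1}(y')+|y-y'|\big],
\]
with $y'$ ranging over the allowed positions in column $x$. The increments of $f_x$ are $\pm1$. An update raises a local minimum by two if it sits at an unmeasured brick, and changes nothing else. This is corner growth.

For $i,j\ge1$, let $x_{ij}$ be the column in which $f(i-j)$ rises to $i+j$, and set $x_{i0}=x_{0j}=0$. Bricks of a given depth occur in every second column. Hence $x_{ij}=\max\{x_{i-1,j},x_{i,j-1}\}+2w_{ij}-1$, where $w_{ij}$ is the number of bricks tried until an unmeasured one is found. Each trial uses a new brick, so the $w_{ij}$ are independent, with $\Prob(w=k)=(1-p_m)p_m^{k-1}$.

Let $X(i,j)$ be the last-passage time, that is, the largest sum of the $w$'s along an up-right path from $(1,1)$ to $(i,j)$. For even $m>|y|$ we have shown that
\begin{equation}
D(\ell,y)\ge m\iff Y(m,y):=2X\Big(\frac{m+y}2,\frac{m-y}2\Big)-m+1\le\ell .
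\label{eq:lpp}
\end{equation}

We use two published results on geometric last-passage percolation. The first is Johansson's theorem~\cite{Johansson}: $[X(i,i)-2i/(1-\sqrt{p_m})]/i^{1/3}$ converges in law to a positive multiple of the GUE Tracy-Widom variable, whose mean is negative. The second is that, for large $m$ and uniformly in $|y|\le cm$,
\begin{equation}
m/s_0-\E Y(m,y)\asymp y^{2}/m+m^{1/3},\qquad
\Prob\big(|Y-\E Y|>zm^{1/3}\big)\le Ce^{-cz}.
\label{eq:input}
\end{equation}
These follow directly from the properties labeled Assumptions 2 and 3(a) in Ref.~\cite{BGHH}, which are verified there for geometric weights. See also Refs.~\cite{Johansson,BDMMZ} for the underlying tail estimates.

Apply Eqs.~\eqref{eq:lpp} and \eqref{eq:input} with $m$ equal to either claimed bound on $D$, rounded to an even integer. For small $\epsilon,\kappa$ and large $\kappa'$, this proves the tail estimate when $z\ell^{1/3}\le s_0\ell/2$. Diagonal steps through points with $x+y$ even are always allowed, so $0\le D\le\ell$. This covers larger $z$ and bounded $\ell$ after adjusting the constants.

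By Johansson's theorem, $[D(\ell,0)-s_0\ell]/\ell^{1/3}$ converges in law to a negative multiple of the Tracy-Widom variable. The tail estimate gives uniform integrability, so the mean converges to a positive number.

(b) For $2\le|y|\le\epsilon\ell$, let $x_*$ be the first even column in $[0,\ell]$ with $D(x_*,y)\le s_0x_*+\kappa y^{2}/(2\ell)$, if one exists. Its value depends only on the bricks to its left. By (a), with conditional probability at least $1/2$, the distance from $(x_*,y)$ to $(\ell,y)$ is at most $s_0(\ell-x_*)+C\ell^{1/3}$. As in Ottaviani's maximal inequality,
\[
\Prob(x_*\text{ exists})\le2\,\Prob\Big(D(\ell,y)\le s_0\ell+\frac{\kappa y^{2}}{2\ell}+C\ell^{1/3}\Big)\le Ce^{-cy^{2}/\ell^{4/3}} .
\]
A path that touches or crosses an even level can be routed through a grid point $w$ on that level without becoming longer. Its length is thus at least $D(u,w)+D(w,v)$. Apply the last estimate from $u$ and, by reflection, from $v$.

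(c) The lower bound follows from (a). For the upper bound, take $\ell$ large and $C\le z\le\ell^{1/20}$. Fix $\zeta<1$ close to one. Consider the points
\[
x_k=\zeta^{k}\ell/4,\qquad y_k=z\,\zeta^{3k/5}\ell^{2/3},
\]
rounded to grid points, from $k=0$ to the first $k$ with $x_k\le\ell^{1/3}$. With $\ell_k=x_k-x_{k+1}$, they satisfy
\[
y_k/\ell_k\le Cz\ell^{-1/15},\qquad
y_k^{2}/\ell_k\asymp z^{2}\zeta^{k/5}\ell^{1/3},\qquad
y_k^{2}/\ell_k^{4/3}\asymp z^{2}\zeta^{-2k/15}.
\]
We choose $\zeta$ so that $\kappa'(y_k-y_{k+1})^{2}\le\kappa y_{k+1}^{2}/4$. By (a), a geodesic between consecutive points has length at most $s_0\ell_k+\kappa y_{k+1}^{2}/(2\ell_k)$. By (b), it then avoids level $0$. These statements fail with probability at most $C\exp(-cz^{2}\zeta^{-2k/15})$.

Make the same construction at the other end, with the points $(\ell-x_k,y+y_k)$ and the level $y$. The same argument joins the two innermost points, because their depths differ by $y\le\ell^{2/3}$ and $z$ is large. Join the outermost points to $(0,0)$ and $(\ell,y)$ by diagonal steps, at cost $O(\ell^{1/3})$. Summing over $k$ gives
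\[
\Prob\big(D^{+}(\ell,y)>s_0\ell+Cz^{2}\ell^{1/3}\big)\le Ce^{-cz^{2}} .
\]
Since $D^{+}\le\ell$, the case $z=\ell^{1/20}$ gives a stretched-exponential bound for all larger deviations.

(d) By (b), reaching depth $z\ell^{2/3}\le\epsilon\ell$ requires length at least $s_0\ell+cz^{2}\ell^{1/3}$, except with probability $Ce^{-cz^{2}}$. Compare this with (c). For larger $z$, use $\Gamma\le\ell/2$.
\end{proof}

\subsection{Effects of quantum noise}

The next two lemmas identify $\xi^{3}$ as the length on which noise starts to compete with KPZ fluctuations.

\begin{lemma}\label{lem:cheap}
For even $\ell\le\xi^{3}$, we have $\E(F_{[0,\ell]}-s_0\ell)_+\le C\ell^{1/3}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $D^{+}$ geodesic from $(0,0)$ to $(\ell,0)$. For each site $j$, let $\gamma_j\ge0$ be a shortest path with the same ends that has depth zero in the even one of the columns $j-1,j$. Put $G_j=|\gamma_j|-|\gamma|\ge0$ and $k=\lceil\ell^{1/3}\rceil\le\xi$. By Lemma~\ref{lem:kpz}, $G_j\preceq k$ and $\Gamma\preceq k^{2}$. These variables are independent of the noise.

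Let $n_j(\Gamma)$ count the events on site $j$ in rows $1,\dots,\Gamma$. Take the pointwise minimum of $\gamma$ and of all $\gamma_j$ with $G_j<2n_j(\Gamma)$. It pays no noise cost on the selected sites and at most $2n_j(\Gamma)$ on every other site. Equation~\eqref{eq:many} for $\En_0$ bounds its length, and we obtain
\begin{equation}
F_{[0,\ell]}\le D^{+}(\ell,0)+\sum_{j=1}^{\ell}\min\{2n_j(\Gamma),G_j\}.
\label{eq:payorpin}
\end{equation}
Now use $\min\{2n,G\}\le(2+G/k)\min\{n,k\}$, and cover the $\Gamma$ rows by windows of $k^{2}$ rows. By stationarity, the noise average of the $j$th term is at most $(2+G_j/k)(1+\Gamma/k^{2})\Phi(k)/k^{2}$. Its full average is at most $C/k^{2}$, since $\Phi(k)\le32$. Sum over $j$ and apply Lemma~\ref{lem:kpz}(c).
\end{proof}

\begin{lemma}\label{lem:rows}
Let $q>0$. There is an absolute constant $c_1\in(0,1)$ such that, for every integer $K\ge1$, a box of $\xi^{3}$ sites and $K\xi^{2}$ consecutive rows has noise events in at least $c_1K\xi$ different rows with probability at least $c_1$.
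\end{lemma}

\begin{proof}
First take $K=1$, and keep only the first $\xi$ events of each site. Let $\pi_y\le q$ be the probability that a given site has a kept event in row $y$. Then $\sum_y\pi_y=\Phi(\xi)/\xi^{2}$ and $\xi^{3}\pi_y\le\Phi(\xi)\le32$. The number $N$ of rows with a kept event satisfies
\[
\E N\ge\sum_y\big(1-e^{-\xi^{3}\pi_y}\big)\ge\frac{\xi^{3}}{33}\sum_y\pi_y\ge\frac{\xi}{33}.
\]
The total number of kept events is a sum of independent terms bounded by $\xi$, and its mean is at most $32\xi$. Hence $\E N^{2}\le(32^{2}+32)\xi^{2}$. The Paley-Zygmund inequality gives $\Prob(N\ge\xi/66)\ge c_0$ for an absolute $c_0>0$.

For general $K$, divide the box into $K$ such boxes. The fraction with $N\ge\xi/66$ has mean at least $c_0$. It is therefore at least $c_0/2$ with probability at least $c_0/2$, whatever the temporal correlations. Take $c_1=c_0/132$.
\end{proof}

\section{Entanglement Structure with Correlated Noise}
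\label{sec:ent}

\subsection{Confinement of the domain wall}

The main step is to show that noise confines the wall to a depth of order $\xi^{2}$.

\begin{proposition}\label{prop:depth}
Uniformly in the column $x$ and the even length $L$, we have $H(x)\preceq L^{2/3}$ and $H(x)\preceq\xi^{2}$.
\end{proposition}

\begin{proof}
If $\gamma$ is a $D^{+}$ geodesic from $(0,0)$ to $(L,0)$, then so is $H\vee\gamma$, by Eq.~\eqref{eq:compare}. Lemma~\ref{lem:kpz}(d) gives the first bound.

For the second bound let $q>0$. Fix a large integer $\Lambda$, and put $h=\Lambda K\xi^{2}$ for an integer $K\ge1$. We will show that, with high probability, a depth of at most $6h$ at two distant columns forces a depth of less than $3h$ between them.

\emph{Step 1: good blocks.} A block $Q$ is an interval of $3K\xi^{3}$ sites with even end columns. Let $Q_1,Q_2,Q_3$ be its thirds, and put $\mu=c_1\Lambda K\xi\le h$. Call $Q$ \emph{good} if
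\begin{itemize}
\item[(i)] at least $\mu$ of the rows $1,\dots,h$ have a noise event in $Q_2$;
\item[(ii)] $F_Q\le s_0|Q|+\mu$;
\item[(iii)] for each of $Q_1$ and $Q_3$, the distance $D$ between its two ends at depth zero is at least $6h$.
\end{itemize}
Condition (i) has probability at least $c_1$ by Lemma~\ref{lem:rows}. Concatenating configurations shows that $F_{[a,b]}$ is subadditive. By Lemma~\ref{lem:cheap} and Markov's inequality, (ii) therefore fails with probability at most $C/\Lambda$. We fix $\Lambda$ so that this is at most $c_1/4$. For large $\xi$ we have $6h\le s_0K\xi^{3}/2$, and (iii) fails with probability at most $c_1/4$ by Lemma~\ref{lem:kpz}(a). Thus a block is good with probability at least $c_1/2$. Blocks with no common site are independent.

\emph{Step 2: a deep wall pays for a good block.} Let $Q$ be good, and let $\En_Q$ retain only the noise in $Q$. Suppose that $\omega$ is as in Lemma~\ref{lem:fill} and that $H_\omega\ge h$ throughout $Q$. We claim that
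\begin{equation}
\En_Q(\omega)\ge|H_\omega|+2\mu .
\label{eq:surplus}
\end{equation}
Suppose first that every row $y\le h$ has a one in both $Q_1$ and $Q_3$. A row with a noise event in $Q_2$ then costs at least two between these ones. None of that cost is charged in Lemma~\ref{lem:fill}, so (i) gives the claim.

Otherwise some row $y_0\le h$ vanishes on, say, $Q_1$. Restrict $\omega$ to $Q_1$ and erase all rows deeper than $y_0$. Then set the two end columns to zero at depths $y\ge1$, at a cost of at most $2h$. The result is a configuration whose energy is at least $6h$, by Lemma~\ref{lem:fill} and (iii). Rows $1,\dots,h$ of $\omega$ therefore cost at least $4h$ in $Q_1$. At most two of these segments per row are charged, so the surplus is at least $2h\ge2\mu$. This proves Eq.~\eqref{eq:surplus}.

\emph{Step 3: three likely events.} Choose an even $\bar x$ with $|x-\bar x|\le1$. Lay $\lceil K^{1/4}\rceil$ consecutive blocks outward from each of $\bar x\pm2$. They end at $\bar x\pm w$, where $w=2+3K\xi^{3}\lceil K^{1/4}\rceil$. Let $W\ge w$ be the least even integer not below $(6h)^{3/2}$. Put $u=(\bar x-2W,6h)$ and $v=(\bar x+2W,6h)$. Consider the following events.
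\begin{itemize}
\item[(E1)] There is a good block on each side of $\bar x$.
\item[(E2)] Each of these $2\lceil K^{1/4}\rceil$ blocks $Q=[a,b]$ satisfies
\[
D^{+}(u,(a,0))+s_0|Q|+D^{+}((b,0),v)<D^{+}(u,v)+\mu .
\]
\item[(E3)] Every $D$ geodesic from $(\bar x-w,2h)$ to $(\bar x+w,2h)$ stays strictly between depths $h$ and $3h$.
\end{itemize}
By Step 1, (E1) fails with probability at most $2e^{-cK^{1/4}}$. In (E2), each distance differs from $s_0$ times its horizontal extent by an amount $\preceq W^{1/3}$, by Lemma~\ref{lem:kpz}(a,c), while $\mu\ge c\sqrt K\,W^{1/3}$. For (E3), use Lemma~\ref{lem:kpz}(a,b), noting that $h\le\epsilon w$ for large $\xi$ and that $h^{2}/w^{4/3}\ge cK^{1/3}$. All three events thus hold except with probability $C\exp(-K^{c})$.

\emph{Step 4: halving the depth.} Assume (E1)--(E3) and $H(\bar x\pm2W)\le6h$. For a good block $Q=[a,b]$, form $\varphi$ by concatenating a $D^{+}$ geodesic from $u$ to $(a,0)$, a ground state of $F_Q$, and a $D^{+}$ geodesic from $(b,0)$ to $v$. Lemma~\ref{lem:exch}, (ii), and (E2) give
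\[
\En_Q(\sigma_*\vee\varphi)\le\En_Q(\varphi)<D^{+}(u,v)+2\mu .
\]
The path $H_{\sigma_*\vee\varphi}$ joins $u$ to $v$. If $H\ge h$ throughout $Q$, the last inequality contradicts Eq.~\eqref{eq:surplus}. By (E1), there are therefore columns $x_1<x<x_2$ within distance $w$ of $\bar x$ at which $H<h$.

Take a geodesic $\gamma$ from (E3), and replace it by $H\vee\gamma$ on $[x_1,x_2]$. By Eq.~\eqref{eq:compare}, the result is again a geodesic. Applying (E3) to it gives $H(x)<3h$.

\emph{Step 5: iteration.} Put $P(K)=\sup_x\Prob(H(x)>3\Lambda K\xi^{2})$. We have shown that
\[
P(K)\le2P(2K)+C\exp(-K^{c}).
\]
Since $H\le L/2$, $P(K)$ vanishes for large $K$. Hence $P(K)\le C\sum_{i\ge0}2^{i}\exp[-(2^{i}K)^{c}]$, which proves $H(x)\preceq\xi^{2}$.
\end{proof}

\subsection{Mutual information and negativity}

For even $\ell$, define $\Sigma(\ell)=\E F_{[0,\ell]}-s_0\ell$. By Proposition~\ref{prop:map},
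\[
I_{A:B}=2\Sigma(L/2)-\Sigma(L),\qquad S_{AB}-s_0L=\Sigma(L).
\]
Lemmas~\ref{lem:fill}, \ref{lem:kpz}(a), and \ref{lem:cheap} give
\begin{equation}
\Sigma(\ell)\ge c\ell^{1/3}\quad(\ell\text{ large}),\qquad
\Sigma(\ell)\le C\ell^{1/3}\quad(\ell\le\xi^{3}).
\label{eq:Sigma}
\end{equation}
Equation~\eqref{eq:sub} gives $F_{[0,\ell+2]}+F_{[2,\ell]}\le F_{[0,\ell]}+F_{[2,\ell+2]}$. Thus $\Sigma$ is concave, with $\Sigma(0)=0$, and
\begin{equation}
\Sigma(L)/L\le\Sigma(\lambda^{3})/\lambda^{3}\le C/\lambda^{2}.
\label{eq:slope}
\end{equation}

\noindent\textbf{Lower bound.} The line through the graph of $\Sigma$ at $L/2$ and $L$ has intercept $I_{A:B}$. By concavity, its slope is at most $\Sigma(L)/L$, and it lies above the graph on $[0,L/2]$. For large even $\ell\le L/2$, therefore,
\[
I_{A:B}\ge c\ell^{1/3}-C\ell/\lambda^{2}.
\]
Taking $\ell$ to be a small fixed fraction of $\lambda^{3}$ gives $I_{A:B}\ge c\lambda$.

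\medskip
\noindent\textbf{Upper bound.} If $L\le\xi^{3}$, Eq.~\eqref{eq:Sigma} gives $I_{A:B}\le CL^{1/3}$. For longer chains, we bound the cost of pinning the wall at a grid point $o=(x,0)$.

Let $h_i=2^{i}\xi^{2}$, and let $W_i$ be the least even integer not below $h_i^{3/2}$. Put $u_i=(x-W_i,h_i)$, $v_i=(x+W_i,h_i)$, and
\[
G_i=D^{+}(u_i,o)+D^{+}(o,v_i)-D^{+}(u_i,v_i).
\]
By Lemma~\ref{lem:kpz}(a,c), $0\le G_i\preceq2^{i/2}\xi$.

Let $i_*$ be the first $i\ge0$ with $H(x\pm W_i)\le h_i$. Apply Lemma~\ref{lem:exch} with $\En'=\En_0$, taking for $\varphi$ a shortest nonnegative path from $u_{i_*}$ through $o$ to $v_{i_*}$. The configuration $\sigma'$ vanishes in column $x$ at all depths $y\ge1$. Lemma~\ref{lem:fill} gives $\En_0(\sigma_*\vee\varphi)\ge D^{+}(u_{i_*},v_{i_*})$. Hence
\[
F_{[0,x]}+F_{[x,L]}-F_{[0,L]}\le G_{i_*}.
\]
By Proposition~\ref{prop:depth}, $\Prob(i_*\ge i)\le C\exp(-2^{ci})$. Cauchy-Schwarz then gives
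\[
\E G_{i_*}\le\sum_{i\ge0}\big[\E G_i^{2}\;\Prob(i_*\ge i)\big]^{1/2}\le C_1\xi ,
\]
with $C_1$ depending only on $p_m$. We have proved, for all even $\ell$ and $\ell'$, that
\begin{equation}
\Sigma(\ell)+\Sigma(\ell')\le\Sigma(\ell+\ell')+C_1\xi .
\label{eq:pin}
\end{equation}
In particular $I_{A:B}\le C_1\xi$, which completes the proof of Eq.~\eqref{eq:T1}.

\subsection{Entropy density}

The upper bound in Eq.~\eqref{eq:T2} is Eq.~\eqref{eq:slope}. For the lower bound, use Eq.~\eqref{eq:Sigma} to choose an integer $M$, depending only on $p_m$, such that $\Sigma(\ell)\ge2C_1\xi$ whenever $\ell\ge M\xi^{3}$.

If $L<M\xi^{3}$, then $\Sigma(L)\ge cL^{1/3}\ge cL/\lambda^{2}$. Otherwise, divide the chain into $N=\lfloor L/(M\xi^{3})\rfloor$ even pieces of length at least $M\xi^{3}$. Equation~\eqref{eq:pin} gives
\[
\Sigma(L)\ge2NC_1\xi-(N-1)C_1\xi\ge cL/\xi^{2}.
\]
This proves Eq.~\eqref{eq:T2}.

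\section{Information Protection Timescale with Correlated Noise}
\label{sec:info}

Let $e=(j,t)$ be the encoding segment. For fixed locations of measurements and noise, Proposition~\ref{prop:map} gives the retained information as
\[
\mathcal I_e=1+F^{(0)}-F^{(1)},\qquad I_{AB:R}(j,t)=\E\,\mathcal I_e .
\]
By Eq.~\eqref{eq:refcost}, $F^{(0)}$ is the ground-state energy with a noise event added at $e$. For $b=1$, the same replacement changes the energy of a configuration by $+1$ if $\sigma_+=0$, and by $\pm1$ otherwise.

\subsection{Upper bound from the depth of the wall}

Suppose that $t>\max\{H(j-1),H(j)\}$. Every ground state then has $\sigma_\pm=0$, so $F^{(0)}=F$. All energies in Eq.~\eqref{eq:energy} are even, because every row $y\ge1$ begins and ends with a zero. A configuration with $\sigma_+=1$ therefore has energy at least $F+2$. It follows that $F^{(1)}=F+1$ and $\mathcal I_e=0$. Proposition~\ref{prop:depth} now gives
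\[
I_{AB:R}(j,t)\le2\,\Prob\big(\max\{H(j-1),H(j)\}\ge t\big)\le C\exp[-(t/\lambda^{2})^{c}],
\]
and hence $t_*\le C\lambda^{2}$.

\subsection{Lower bound from the response to extra noise}

We always have $F^{(1)}\le F+1$. Therefore $\mathcal I_e\ge\Delta_e:=F^{(0)}-F$. Information is thus protected wherever one more noise event would raise the final entropy.

Let $\eta'$ be an independent, temporally uncorrelated noise of probability $q'$. For each event $e$ of $\eta'$, take a ground state $\sigma_e$ for the noise $\eta$ with $e$ added. For rows deeper than $L/2$ we may take $\sigma_e=\sigma_*$. In $\bigwedge_e\sigma_e$, the added event $e$ costs no more than it does in $\sigma_e$. Equation~\eqref{eq:many} therefore gives
\[
F(\eta')\le F(\eta\vee\eta')\le F(\eta)+\sum_{e\in\eta'}\Delta_e .
\]
Averaging, and writing $\Sigma'$ for the function $\Sigma$ of the noise $\eta'$, we find
\begin{equation}
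2q'L\,t_*\ge\Sigma'(L)-\Sigma(L).
\label{eq:response}
\end{equation}

Choose $q'=(K/\lambda)^{4}$ with a large constant $K$. The scale of $\eta'$ is $\xi'\asymp\lambda/K$, by Eq.~\eqref{eq:telegraph} below with $\tau=1$, which uses only the definition of $\xi$. For large $\lambda$, Eq.~\eqref{eq:T2} applies to both noises. The right side of Eq.~\eqref{eq:response} is then at least $(cK^{2}-C)L/\lambda^{2}$. Fixing $K$ so that the coefficient is positive gives $t_*\ge c\lambda^{2}$. This proves Eq.~\eqref{eq:T3} and completes the proof of the theorem. \hfill$\square$

\section{Scaling laws for specific noises}
\label{sec:ex}

We now evaluate $\xi$. Let $U(h)=\sum_{s=0}^{h-1}\Prob(\eta(y+s)=1\mid\eta(y)=1)$. For $n=n(k^{2})$ we have $\E n=qk^{2}$ and $\E n^{2}\le2U(k^{2})\,\E n$. Cauchy-Schwarz gives
\[
\E\min\{n,k\}\ge\E\frac{kn}{k+n}\ge\frac{k(\E n)^{2}}{k\,\E n+\E n^{2}} .
\]
Together with $\min\{n,k\}\le k\,\mathbf 1\{n>0\}$, this yields
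\begin{equation}
\frac{qk^{5}}{k+2U(k^{2})}\le\Phi(k)\le\min\big\{qk^{4},\;k^{3}\,\Prob(n(k^{2})>0)\big\}.
\label{eq:Phi}
\end{equation}
By Eq.~\eqref{eq:xibounds}, only $k\le1/q$ is relevant.

\subsection{Telegraph noise and the $(\tau/q)^{1/5}$ regime}

At each step, let the value of $\eta$ be redrawn with probability $1/\tau$, the new value being one with probability $q$. Then $\tau=1$ is uncorrelated noise and $\tau=\infty$ is frozen noise. We have $U(h)\le qh+\min\{\tau,h\}$ and $\Prob(n(h)>0)\le q(1+h/\tau)$. Both sides of Eq.~\eqref{eq:Phi} are thus of order $qk^{5}/(k+\min\{\tau,k^{2}\})$. Uniformly in $\tau\ge1$,
\begin{equation}
\xi\asymp
\begin{cases}
q^{-1/4}, & \tau\le q^{-1/4},\\
(\tau/q)^{1/5}, & q^{-1/4}\le\tau\le q^{-2/3},\\
q^{-1/3}, & \tau\ge q^{-2/3}.
\end{cases}
\label{eq:telegraph}
\end{equation}

The two crossovers have different origins. At $\tau\sim\xi$, a burst of noise becomes more expensive to enclose than to avoid. At $\tau\sim\xi^{2}$, a burst lasts as long as the wall is deep, and acts as a permanent boundary. Memory thus starts to matter at $\tau\sim q^{-1/4}$, well before it reaches the protection time $q^{-1/2}$.

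\subsection{Power-law correlations and continuously varying exponents}

Fix $0<a<1$. Let the events on a site form a stationary renewal process whose gaps $g$ obey $\Prob(g\ge s)=s^{a-1}$ for $1\le s\le t_c$, and $g\le t_c$. The cutoff sets the noise probability $q=1/\E g$.

Here $\Prob(n(h)>0)=q\,\E\min\{g,h\}\le qh^{a}/a$. Wald's identity for the gaps truncated at $h$ gives $h\le U(h)\,\E\min\{g,h\}\le2h$. For $h\le t_c$, $U(h)$ is therefore of order $h^{1-a}$, which corresponds to correlations decaying as $s^{-a}$. For all $h$ we have $U(h)\le2h^{1-a}+2qh$. Equation~\eqref{eq:Phi} gives $\Phi(k)\asymp q\min\{k^{4},k^{3+2a}\}$, with constants that now also depend on $a$. Hence
\begin{equation}
\xi\asymp
\begin{cases}
q^{-1/(3+2a)}, & 0<a\le1/2,\\
q^{-1/4}, & 1/2\le a<1 .
\end{cases}
\end{equation}
In this family, correlations change the exponent exactly when $a<1/2$. The threshold is analogous to the Weinrib-Halperin criterion for correlated disorder~\cite{WH}. Table~\ref{tab} collects the resulting laws.

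\begin{table}[h]
\caption{Steady-state scaling laws that follow from the theorem. The bulk-noise entries apply for $L\ge\xi^{3}$.}
\label{tab}
\begin{tabular}{l@{\hspace{8mm}}l@{\hspace{8mm}}l}
\toprule
Noise & $I_{A:B}$, $E_N$ & $t_*$\\
\midrule
Telegraph, $\tau\le q^{-1/4}$ (including uncorrelated) & $q^{-1/4}$ & $q^{-1/2}$\\
Telegraph, $q^{-1/4}\le\tau\le q^{-2/3}$ & $(\tau/q)^{1/5}$ & $(\tau/q)^{2/5}$\\
Telegraph, $\tau\ge q^{-2/3}$ (including frozen) & $q^{-1/3}$ & $q^{-2/3}$\\
Power-law renewal, $0<a\le1/2$ & $q^{-1/(3+2a)}$ & $q^{-2/(3+2a)}$\\
Power-law renewal, $1/2\le a<1$ & $q^{-1/4}$ & $q^{-1/2}$\\
Boundary noise only & $L^{1/3}$ & $L^{2/3}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussions and outlooks}

We have shown that the temporal structure of the noise affects the steady-state scaling only through the function $\Phi$ of Eq.~\eqref{eq:xi}. Eliminating $\lambda$ gives two relations that hold for every stationary noise:
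\begin{equation}
t_*\asymp I_{A:B}^{2},\qquad S_{AB}/L-s_0\asymp I_{A:B}^{-2}.
\end{equation}

For our circuit, the theorem proves the protection times $q^{-1/2}$ and $q^{-2/3}$, the $q^{-1/3}$ entanglement for frozen noise, and the boundary-noise laws reviewed in Ref.~\cite{Review}. It also shows that $q^{-1/3}$ is not a general consequence of KPZ statistics. The effective length of the wall is $\xi^{3}$, which ranges from $q^{-3/4}$ to $q^{-1}$ with the memory of the noise. At a given $q$, no stationary noise protects information parametrically longer than frozen noise, or parametrically shorter than uncorrelated noise.

The theorem takes $d\to\infty$ first. It uses paired measurements, depolarizing noise, and a chain with noisy ends, and it determines orders of magnitude but not prefactors. We expect the same laws throughout the volume-law phase for qubits, single-site measurements, and other channels, but we have not proved this. The qubit simulations of Refs.~\cite{Liu23,Liu24} were fitted by $q^{-1/3}$ also for uncorrelated noise, and we have performed no simulations. Varying $\tau$ at fixed $q$ would test Eq.~\eqref{eq:telegraph} directly in those models.

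Two further directions remain open. One is noise that is also correlated in space, for which the independence used in Lemma~\ref{lem:rows} and Proposition~\ref{prop:depth} fails. The other is to find the scaling functions at the two crossovers of Eq.~\eqref{eq:telegraph}.

\end{document}
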